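# Dielectric constant of glasses: a thickness law without interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** At low temperature $T$, the kHz susceptibility $\chi'$ of a glass depends on the sample thickness $h$ below about 100 nm. This has been taken as evidence that two-level systems (TLS's) interact. We show that independent TLS's give such an effect once the resistance of the electrodes is included, because Johnson noise depolarizes the TLS's that the measuring field $E$ sweeps through their avoided crossing. We obtain $\chi'(T,E,h)-\chi'(T,E,\infty)$ in closed form, with a bound on the remainder. Below a crossover thickness, $\chi'$ varies as $2K\Phi(pE/T)\ln h$, where $K$ is the usual $\ln T$ slope, $p$ is the TLS dipole and $\Phi$ is a universal function. The minimum of $\chi'(T)$ moves to lower $T$ as $h$ decreases. Typical parameters put the crossover near 80 nm, and superconducting electrodes should remove the effect.

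---

For more than fifty years, glasses below 1 K have been described by a broad distribution of independent tunneling TLS's [1]. One signature is the minimum of $\chi'(T)$, at a temperature $T_{rev}$ that rises with the measuring field [2]. Ladieu *et al.* [3] found that $T_{rev}$ also depends on thickness. Above the linear regime, their 200 nm and 800 nm films behave alike, while $T_{rev}$ falls in thinner ones. At 12 nm they saw a minimum only in strong fields. They concluded that independent TLS's cannot produce any $h$ effect. They invoked instead a field-induced relaxation due to TLS-TLS interactions [4,5], which would weaken in thin films. That argument gives a length scale, but no law for $\chi'(h)$.

Several known results suggest another route. Slowly driven TLS's obey a rate equation between their instantaneous levels [6]. This equation yields a strong low-$T$ nonlinearity without interactions [7], in contrast with the phenomenological Bloch equations of Ref. [5]. Stockburger *et al.* showed that the nonlinear acoustic response differs qualitatively for electron and phonon baths [7,8]. It is also known that nearby conductors relax charged two-state systems [9]. To our knowledge, the competition between the two baths in a capacitor, and the thickness dependence that results, have not been worked out.

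This work derives that dependence. The phonon rate is smallest at an avoided crossing, whereas the electrode rate peaks there. The electrodes can therefore control the population of a driven TLS *even when their rate is far below the measuring frequency*. The resulting law shows that an $h$ effect is not by itself evidence for interactions.

We set $k_B=1$. The film lies between two normal-metal plates of sheet resistance $R_\square$, at the same temperature as the glass. In the field $E\cos\omega t$, a TLS has the Hamiltonian $\frac12[(\Delta+d\cos\omega t)\sigma_z+\Delta_0\sigma_x]$. Here $d=2pE\mu$, and $\mu\in[0,1]$ is the direction cosine of the dipole. The TLS's are isotropic, with the standard density $\bar P\,d\Delta\,d\Delta_0/\Delta_0$ for $\Delta_0>\Delta_m$. The cutoff $\Delta_m$ is discussed below.

Let $\mathcal E(t)$ be the instantaneous splitting and $n$ the population difference. The mean dipole along the field is $p\mu\, n\,(\Delta+d\cos\omega t)/\mathcal E$, and [6]

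$$
\frac{dn}{dt}=-\Gamma\Big(n-\tanh\frac{\mathcal E}{2T}\Big),\qquad
\Gamma=\Delta_0^2\Big(A\,\mathcal E+\frac{a}{\mathcal E}\Big)\coth\frac{\mathcal E}{2T}. \tag{1}
$$

The $A$ term is the one-phonon rate [1]. The $a$ term is due to the electrodes.

To find $a$, let a normal dipole $p_z=p\mu$ at height $z$ oscillate at frequency $\Omega$. At in-plane wave vector $k$, it induces on the two plates the charges

$$
\frac{p_zk\cosh k(h-z)}{\sinh kh}\qquad\text{and}\qquad -\frac{p_zk\cosh kz}{\sinh kh}.
$$

Each charge is fed by a sheet current $\Omega/k$ times as large. Writing the Joule power as $\frac12R\,(\Omega p_z/h)^2$ gives

$$
R=\frac{R_\square h^2}{2\pi}\int_{k_\Omega}^\infty k\,dk\,\frac{\cosh^2kz+\cosh^2k(h-z)}{\sinh^2kh}
\;\simeq\;\frac{R_\square}{\pi}\Big(1+\ln\frac1{k_\Omega h}\Big). \tag{2}
$$

The lower limit arises because the plates form an $RC$ line. This multiplies the integrand by $k^4/(k^4+k_\Omega^4)$, with $k_\Omega^2=2\Omega R_\square\epsilon_0\epsilon_r/h$, which amounts to a sharp cutoff when $k_\Omega h\ll1$. The last form in Eq. (2) is the value at $z=h/2$. Its logarithm is about 10 and comes from long wavelengths, which are common to all $z$. We therefore treat $R$ as a constant [10].

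The voltage noise of $R$ satisfies $S(\Omega)+S(-\Omega)=2\hbar\Omega R\coth(\hbar\Omega/2T)$. It couples to the transition through the matrix element $(p_z/h)\Delta_0/\mathcal E$. The golden rule then gives the second term of Eq. (1), with $a=2Rp_z^2/(\hbar h)^2$. The two baths compete through the ratio

$$
\eta=\frac{a}{Ad^2}=\Big(\frac{V_0}{V}\Big)^2,\qquad V=Eh,\qquad V_0=\frac1\hbar\sqrt{\frac{R}{2A}} . \tag{3}
$$

The size and the orientation of the dipole both cancel. *The thickness enters through the applied voltage.*

We now use the reduced variables

$$
\theta=\omega t,\quad s=\frac\Delta d,\quad y=\frac{\Delta_0}d,\quad y_m=\frac{\Delta_m}d,\quad \tau=\frac Td,\quad \xi=s+\cos\theta,\quad u=\sqrt{\xi^2+y^2}.
$$

Brackets denote an average over $\theta$, and a bar denotes the orientation average $3\int_0^1\mu^2d\mu$. The in-phase first harmonic of the polarization gives

$$
\chi'=K\,\overline{\int_{y_m}\frac{dy}{y}\int ds\; I},\qquad I=\Big\langle n\,\frac{\xi}{u}\cos\theta\Big\rangle,\qquad K=\frac{4\bar Pp^2}{3\epsilon_0}, \tag{4}
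$$

where $n$ is the periodic solution of Eq. (1). In linear response, the resonant part of Eq. (4) is $-K\ln T+$const, so $K$ is measurable. The upper cutoff on $y$ drops out of the differences considered here. We write $\chi'(\infty)$ for the value at $\eta=0$, and define

$$
v=\sqrt{1-s^2},\qquad N=\langle|\xi|\rangle,\qquad M=\Big\langle|\xi|\coth\frac{|\xi|}{2\tau}\Big\rangle,\qquad y_*=\frac{2\tau\eta}{vM}.
$$

*Our main result is that, for $V\ge V_0$, Eqs. (1) and (4) imply*

$$
\chi'(h)-\chi'(\infty)=-K\,\overline G+O\Big(K\,\frac{pE}{T}\,\eta\ln^2\frac5\eta\Big), \tag{5}
$$

$$
G=\frac2\pi\int_{-1}^1ds\;v\,\frac NM\,\ln\Big(1+\frac{y_*}{y_m}\Big). \tag{6}
$$

*The constant in the remainder depends only on upper bounds for $pE/T$ and $A(pE)^2T/\omega$. It does not depend on $\Delta_m$, which may vary with $\mu$.* No expansion in $E$ or in $\Gamma/\omega$ is made. Before proving this result, we draw three consequences.

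*i) A logarithmic law.* Take two films with $y_m\ll\eta\ll1$ and the same $R$. Using $\ln(1+Y)=\ln Y+O(1/Y)$ in Eq. (6), we get

$$
\chi'(h_1)-\chi'(h_2)=2K\,\Phi\Big(\frac{pE}{T}\Big)\ln\frac{h_1}{h_2},\qquad
\Phi=\overline{\frac2\pi\int_{-1}^1 v\,\frac NM\,ds}. \tag{7}
$$

The corrections are the remainder of Eq. (5) and a term $O(K\overline{\Delta_m}/\eta T)$. The quantities $R$, $A$, $\omega$ and $\Delta_m$ have all dropped out of Eq. (7).

For $T\ll pE$ one has $M\to N$, so $\Phi\to1$. For $T\gg pE$ one has $M\to2\tau$. With $N=\frac2\pi(v+s\arcsin s)$, one finds $\int vN\,ds=32/9\pi$, and $\bar d=3pE/2$. Hence

$$
\Phi\simeq\frac{16}{3\pi^2}\,\frac{pE}{T}.
$$

*ii) A crossover thickness.* For $T\gtrsim d$ one has $y_*\sim\eta$. The effect therefore fades as $h^{-2}$ above

$$
h_*=\frac{V_0}{E}\sqrt{\frac{d}{\Delta_m}} . \tag{8}
$$

It also fades at fixed $h$ when $E$ becomes large.

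*iii) A shift of the minimum.* Take $\Delta_m$ independent of $T$, and set $Y=y_*/y_m$ and $\kappa=\tau\partial_\tau\ln M$. Then

$$
-T\partial_T\Big[\frac NM\ln(1+Y)\Big]=\frac NM\Big[\kappa\ln(1+Y)-(1-\kappa)\frac{Y}{1+Y}\Big].
$$

The last bracket vanishes at $Y=0$. Its $Y$-derivative is $(2\kappa-1+\kappa Y)/(1+Y)^2$, which is positive for $Y>0$ if $\kappa\ge\frac12$. With $\zeta=|\xi|/2\tau$,

$$
2\tau\partial_\tau M-M=2\tau\Big\langle\frac{2\zeta^2}{\sinh^2\zeta}-\zeta\coth\zeta\Big\rangle .
$$

This is nonnegative for $\tau\ge1$, because then $\zeta\le1$ and $\sinh2\zeta\le4\zeta$. So for $T\ge2pE$, the slope in $T$ of $\chi'(\infty)-K\overline G$ increases strictly as $h$ decreases.

Thinning the film thus weakens the low-$T$ upturn. It also cannot raise the minimum's position on any interval in this range: a temperature above the thicker film's $T_{rev}$ gives the thinner film a strictly larger value than that $T_{rev}$ does. An interior minimum moves strictly downward. These statements concern the leading term of Eq. (5) and require no knowledge of the shape of $\chi'(\infty)$.

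We now prove Eq. (5). Below, $C$ denotes constants with the dependence stated after Eq. (6). Equation (1) reads

$$
n'=-g(n-m),\qquad m=\tanh\frac u{2\tau},\qquad g=g_0+g_1,\qquad g_0=\gamma y^2c,\qquad g_1=\frac{\eta g_0}{u^2},
$$

where the prime is $d/d\theta$, $\gamma=2Ad^2T/\omega$ and $c=u/(2\tau m)$. Both $\gamma$ and $1/\tau$ are bounded. We use $1\le c\le1+u/2\tau$, $\;c-1\le u^2/12\tau^2$ and $0\le dc/du\le1/2\tau$.

Let $u_-=\min_\theta u$ and $\sigma=\max m-\min m$. Since $u$ varies by at most 2 over a period,

$$
\sigma\le\tau^{-1}\,\mathrm{sech}^2(u_-/2\tau),\qquad \sigma\max_\theta c\le C/\tau .
$$

At an extremum of $n$ one has $n=m$, so $|n-m|\le\sigma$ throughout the period. The oscillation $\max n-\min n$ is then at most $\pi\langle g\rangle\sigma$. Since $\langle gn\rangle=\langle gm\rangle$,

$$
n=\frac{\langle gm\rangle}{\langle g\rangle}+O(\langle g\rangle\sigma). \tag{9}
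$$

A constant $n$ contributes $nw$ to $I$. Integration by parts gives

$$
w(s)=\Big\langle\frac\xi u\cos\theta\Big\rangle=\Big\langle\frac{y^2\sin^2\theta}{u^3}\Big\rangle=\int dx\;w_0(s+x)\,\frac{y^2}{2(x^2+y^2)^{3/2}}>0, \tag{10}
$$

where $w_0=2v/\pi$ for $|s|<1$ and $w_0=0$ elsewhere. The kernel in Eq. (10) is a probability density under which $|x|$ has mean $y$.

Let $n^0$ be the solution at $\eta=0$. Set $\delta=n-n^0$, and let $\delta I$ be the corresponding change of $I$. Then

$$
\delta'=-g\delta+g_1(m-n^0).
$$

Evaluating this equation at an extremum of $\delta$ gives

$$
|\delta|\le\sigma\eta/u_-^2 . \tag{11}
$$

Averaging $|\delta|'\le-g|\delta|+g_1\sigma$ gives $\langle g|\delta|\rangle\le\langle g_1\rangle\sigma$, so $\delta$ oscillates by at most $2\pi\langle g_1\rangle\sigma$. Its $g$-weighted mean $\hat\delta$ follows by averaging the equation itself. Thus

$$
\delta I=w\hat\delta+O(\langle g_1\rangle\sigma),\qquad \hat\delta=\frac{\langle g_1(m-n^0)\rangle}{\langle g\rangle}. \tag{12}
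$$

We divide the $(s,y)$ plane into three regions.

*i) $y\ge1$.* Here $u_-^2=y^2+(|s|-1)_+^2$. Equation (11) gives $\int|\delta I|\,ds\le(\eta/\tau)(2/y^2+\pi/y)$. This region contributes $O(\eta/\tau)$ to the double integral in Eq. (4).

*ii) $y<1$ and $|s|>2$.* Here $u_-\ge|s|/2$ and $w\le y^2/2$. Equations (11) and (12) give $|\delta I|\le C\eta y^2/\tau s^2$. The contribution is again $O(\eta/\tau)$.

*iii) $y<1$ and $|s|\le2$.* Here $c\le C$. Since $\int\langle u^{-2}\rangle ds=\pi/y$, the last term of Eq. (12) integrates over $s$ to $O(\eta y/\tau)$. Next, $\langle u\rangle=N+O(y)$ and $\langle c\rangle=M/2\tau+O(y)$. Equation (9) therefore gives $n^0=N/M+O(y/\tau)$, where $N/M\le C/\tau$. Set $X=\eta\langle c/u^2\rangle$ and $F=X/(\langle c\rangle+X)\le\min(1,X)$. Then

$$
\hat\delta=\frac{\eta\langle1/u\rangle}{2\tau(\langle c\rangle+X)}-F\Big[\frac NM+O\Big(\frac y\tau\Big)\Big],\qquad|\hat\delta|\le\frac F\tau . \tag{13}
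$$

Introduce

$$
q=\big||s|-1\big|+y,\qquad \ell=\ln\frac5y,\qquad b=\min\Big(\frac y{\sqrt q},\frac\eta q\Big).
$$

These satisfy $\int_{-2}^2b\,ds\le C\ell\min(y,\eta)$. The elementary average $\langle(\xi+iy)^{-1}\rangle=[(s+iy)^2-1]^{-1/2}$ gives

$$
\langle u^{-2}\rangle=y^{-1}\,\mathrm{Re}\,[1-(s+iy)^2]^{-1/2}. \tag{14}
$$

As $|1-(s+iy)^2|\ge q/\sqrt2$, we have $X\le C\eta/(y\sqrt q)$. Four estimates now reduce $\int w\hat\delta\,ds$ to its leading part.

First, we replace $w$ by $w_0$. The square-root edges of $w_0$ give

$$
|w_0(s+x)-w_0(s)|\le C|x|\,\big(\big||s|-1\big|+|x|\big)^{-1/2}.
$$

The right side is concave in $|x|$. Jensen's inequality in Eq. (10) yields $|w-w_0|\le Cy/\sqrt q$, and hence $|(w-w_0)\hat\delta|\le Cb/\tau$. From here on only $|s|<1$ matters.

Second, we drop the first term of Eq. (13). Since $\xi$ has a zero in $\theta$ and $|\xi'|\le1$, one has $X\ge\eta/2\pi y$. The term is therefore at most $C\min(y,\eta)\langle1/u\rangle/\tau$, and $\int_{-1}^1\langle1/u\rangle ds\le2\ell$.

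Third, we drop the $O(y/\tau)$ in Eq. (13). This is allowed because $w_0\le C\sqrt q$ implies $yw_0F\le C\min(y,\eta)$.

Fourth, we replace $F$ by

$$
F_0=\frac{X_0}{M/2\tau+X_0}=\frac{y_*}{y+y_*},\qquad X_0=\frac{\eta}{vy}.
$$

For $q\ge C_1y$, with $C_1$ large enough, Eq. (14) and $\langle c/u^2\rangle=\langle u^{-2}\rangle+O(1)$ give $X=X_0[1+O(y/q)]$. Then $F=F_0[1+O(y/q)]$. For $q<C_1y$, both $F$ and $F_0$ are at most $C\min(1,X_0)$. In either case $|F-F_0|\le C(y/q)\min(1,X_0)$, so $w_0|F-F_0|\le Cb$.

Collecting these estimates,

$$
\int_{-2}^2\delta I\,ds=-\int_{-1}^1w_0\,\frac NM\,\frac{y_*}{y+y_*}\,ds+O\Big(\frac{\ell\min(y,\eta)}\tau\Big). \tag{15}
$$

We integrate Eq. (15) against $dy/y$ from $y_m$ to 1. The remainder is $O(\tau^{-1}\eta\ln^2(5/\eta))$ for every $y_m$. In the main term,

$$
\int_{y_m}^1\frac{y_*\,dy}{y(y+y_*)}=\ln\Big(1+\frac{y_*}{y_m}\Big)-\ln(1+y_*).
$$

The last logarithm is at most $\eta/v$ and contributes $O(\eta/\tau)$. If $y_m>1$, region *iii)* is empty and $G$ is itself $O(\eta/\tau)$. Finally, $1/\tau\le2pE/T$ for every orientation. This proves Eq. (5).

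Equation (15) shows what the electrodes do. In a thick film, a TLS with $\Delta_0\ll d$ acquires its population difference while its levels are far apart. It carries this population through the crossing, where its dipole reverses. Such TLS's contribute about $K\Phi\ln(d/\Delta_m)$, which is the field-induced upturn of Ref. [7]. In a thin film, those with $\Delta_0<y_*d$ relax mainly at the crossing, where the equilibrium population difference is nearly zero. Their contribution is lost, so the electrodes act as a *cutoff on $\Delta_0$ that grows as $h^{-2}$*.

The sign of the effect persists for $V<V_0$, at least for slowly relaxing TLS's. When $\langle g\rangle\to0$, Eqs. (9) and (10) give

$$
I=w\,\frac{\langle u\rangle+\eta\langle1/u\rangle}{\langle u/m\rangle+\eta\langle1/(um)\rangle}.
$$

The $\eta$-derivative of this expression has the sign of

$$
-\big\langle u_1u_2\,(u_1^{-2}-u_2^{-2})(m_1^{-1}-m_2^{-1})\big\rangle,
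$$

where the two phases are averaged independently. This is negative, since $u^{-2}$ and $1/m$ both decrease with $u$. Each such TLS thus contributes less in a thinner film, at every $T$ and $E$.

We turn to orders of magnitude, which are estimates and involve no fit. We take $p=1$ D, $E=40$ kV/m and $\omega/2\pi=1$ kHz as in Ref. [3], so that $d\simeq19$ mK for $\mu=1$. We use $A=5\times10^7\ \mathrm{K^{-3}s^{-1}}$, typical of vitreous silica. Ref. [3] does not give $R_\square$. For its 15 nm Cu plates we assume $R_\square\simeq6\ \Omega$, so that $R\simeq20\ \Omega$ and $V_0\simeq0.22$ mV. The electrode rate at $h=12$ nm and $T=30$ mK is then at most about $2\times10^2\ \mathrm{s^{-1}}$, well below $\omega$.

If the glass has no intrinsic cutoff, $\Delta_m$ is set by the failure of adiabatic passage. Landau-Zener flips occur at a rate of order $\omega\exp(-\pi\Delta_0^2/2\hbar\omega d)$. They overtake relaxation below

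$$
\Delta_m\simeq\Big[\frac2\pi\,\hbar\omega d\,\ln\frac{\omega}{\langle\Gamma\rangle}\Big]^{1/2}\simeq0.085\ \mathrm{mK}.
$$

Equation (8) then gives $h_*\simeq80$ nm, close to the observed onset at 100 nm. The thick-film logarithm is $\ln(d/\Delta_m)\simeq5.4$, and the part removed by the electrodes is as follows.

| $h$ (nm) | 12 | 24 | 200 | 800 |
|---|---|---|---|---|
| $\eta$ | 0.2 | 0.05 | $7\times10^{-4}$ | $5\times10^{-5}$ |
| $\ln(1+\eta d/\Delta_m)$ | 3.9 | 2.5 | 0.15 | 0.01 |

The two thick films are nearly identical, about half of the upturn is lost at 24 nm, and most of it is lost at 12 nm. At 12 nm and $E=1$ MV/m, the loss falls to about 0.4 out of 7.3, so the upturn returns in strong fields. These are the trends reported in Ref. [3].

The comparison has limits. The agreement on $h_*$ depends on $\Delta_m$: an intrinsic cutoff of 3 mK, as proposed for another glass [11], would give $h_*\simeq14$ nm. The remainder in Eq. (5) is not parametrically small for the thinnest films. Moreover, the electrodes leave the linear resonant term $-K\ln T$ intact. We therefore do not explain the complete absence of a minimum down to 14 mK at 12 nm, the power law in $T$ found there, or any weakening of the slope that survives in linear response. Interactions may still contribute to these features.

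The two explanations can be separated directly. Superconducting plates screen dipolar interactions as normal plates do, but they have $R\simeq0$ at the relevant frequencies. An $h$ effect due to screened interactions would survive, whereas Eq. (5) predicts none. With normal plates, $h_*$ should grow as $R_\square^{1/2}$ up to logarithms. Equation (7) can also be tested with no adjustable parameter other than $p$.

In conclusion, the nonlinear dielectric constant of independent TLS's depends on thickness through the Johnson noise of the electrodes. Equations (5) and (6) give this dependence in closed form, and typical parameters reproduce the sign and length scale of the observed effect. This contribution must be subtracted, or removed with superconducting plates, before a thickness effect is attributed to TLS-TLS interactions.

---

[1] P. W. Anderson, B. I. Halperin and C. M. Varma, Philos. Mag. **25**, 1 (1972); W. A. Phillips, J. Low Temp. Phys. **7**, 351 (1972); Rep. Prog. Phys. **50**, 1657 (1987); J. Jäckle, Z. Phys. **257**, 212 (1972).

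[2] S. Rogge *et al.*, Phys. Rev. B **55**, 11256 (1997).

[3] F. Ladieu, J. Le Cochec, P. Pari, P. Trouslard and P. Ailloud, cond-mat/0210024. We compare with this version. See also Phys. Rev. Lett. **90**, 205501 (2003), where the effect is described as a weakening of $|\partial\chi'/\partial T|$ at all measuring fields.

[4] A. L. Burin, Yu. Kagan and I. Ya. Polishchuk, Phys. Rev. Lett. **86**, 5616 (2001).

[5] J. Le Cochec and F. Ladieu, cond-mat/0206230.

[6] Yu. M. Galperin, Sov. Phys. JETP **58**, 804 (1983); B. D. Laikhtman, Phys. Rev. B **29**, 3601 (1984); Yu. M. Galperin, V. L. Gurevich and D. A. Parshin, J. Physique Lett. **45**, 747 (1984); M. Kirkengen and Yu. M. Galperin, cond-mat/9704204.

[7] D. A. Parshin, Z. Phys. B **91**, 367 (1993); J. T. Stockburger, M. Grifoni and M. Sassetti, Phys. Rev. B **51**, 2835 (1995).

[8] J. Stockburger, M. Grifoni, M. Sassetti and U. Weiss, Z. Phys. B **94**, 447 (1994).

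[9] L. S. Langsjoen, A. Poudel, M. G. Vavilov and R. Joynt, arXiv:1203.5024; A. Bilmes *et al.*, arXiv:1609.06173; Z. Yue, arXiv:2612.26625, which treats defects screened and relaxed by two conducting sheets. For the description of a bath by its impedance, see G.-L. Ingold and Yu. V. Nazarov, in *Single Charge Tunneling* (Plenum, New York, 1992).

[10] Other heights $z$, in-plane dipole components and the finite plate thickness add positive short-wavelength terms to the rate. The logarithmic dependence of $R$ on $\Omega$ can be bracketed. Suppose $\eta$ depends on $u$, with $\eta\le\eta_+\le1$ everywhere, $\eta\ge\eta_-$ in region *iii)*, and $\eta_+/\eta_-$ bounded. Then $X=\tilde\eta\langle c/u^2\rangle$ with $\eta_-\le\tilde\eta\le\eta_+$. Since $F_0$ increases with $\eta$, the same proof places $\chi'(\infty)-\chi'(h)$ between $K\overline G(\eta_-)$ and $K\overline G(\eta_+)$, up to the remainder of Eq. (5) at $\eta_+$.

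[11] P. Strehlow, *Nonlinear dielectric response of low-energy excitations in glasses*, Proceedings of the 23rd International Conference on Low Temperature Physics (2002).
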